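\documentclass[aps,preprintnumbers,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ImV}{\mathrm{Im}V_{Q\bar Q}}

\begin{document}

\title{Imaginary potential in strongly coupled $\mathcal{N}=4$ SYM plasma in a magnetic field of arbitrary strength and direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the imaginary quarkonium potential in magnetized $\mathcal{N}=4$ SYM plasma analytically, for all values of $\cB/T^2$ and all angles $\theta$ between the pair axis and the field. We prove that the largest separation $D$ supported by a real string decreases strictly with $\cB$ at every angle, and that it obeys the sharp bound $D\sin\theta<\pi/\sqrt{\cB}$. In the worldsheet fluctuation method, any nonzero field moves the onset of the imaginary potential to a shorter distance in every direction. At strong field the parallel imaginary potential tends to an explicit limiting curve, while the peak of the transverse one falls as $\sqrt\lambda\,T(T^2/\cB)^{1/6}$. The thermal width obtained from this method is exponentially increased by the field for sufficiently heavy quarks, and is $O(1/\cB)$ for a fixed wave function.
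\end{abstract}

\maketitle

\section{Introduction}
Quarkonium suppression is a standard probe of the quark gluon plasma created at RHIC and LHC \cite{EV}. It was first attributed to color screening \cite{TMA}. Later the in-medium potential was found to have an imaginary part, $\ImV$, which gives the bound states a width \cite{ML}. At strong coupling this quantity can be studied with the AdS/CFT correspondence \cite{MAL,JMM}.

Two holographic approaches are relevant here. Noronha and Dumitru \cite{JN} obtained $\ImV$ from thermal fluctuations of the U-shaped string. Their imaginary part starts at a separation $D_{min}$ and can be followed up to the largest separation $D_{max}$ at which the string exists. The method was developed for static pairs in \cite{JN1}, for an anisotropic plasma in \cite{KB}, and for moving, tilted pairs in \cite{JN2}. The second approach uses complex strings \cite{JLA}. Recently, Craft and Scheihing-Hitschfeld \cite{CS} derived it from the real-time path integral at zero field and found an additional saddle. There the imaginary part starts at $D_{max}$.

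A magnetic field is described by the magnetic brane of D'Hoker and Kraus \cite{ED}. The real potential and $D_{max}$ in this background were computed in \cite{RRO}. The closest earlier work is that of Zhang and Hou \cite{ZH}, who evaluated $\ImV$ for $\theta=0,\pi/2$ and three nonzero field strengths. They found that the field lowers $D_{min}$ and $D_{max}$, more so for a transverse pair, and inferred a smaller thermal width. On the other hand, a larger width was reported for moving pairs in a weak-field metric \cite{FZC}. For the screening length of moving pairs, see also \cite{SL}. As far as we know, the existing results on these distances are numerical. Analytic studies of other probes at strong field keep only the infrared part of the geometry \cite{KIM,SLI}.

In this paper we work in the full geometry, with no restriction on the field strength or the angle. We prove that $D_{max}$ decreases monotonically with the field, Eq.~(\ref{R1}), and that $D_{min}$ always lies below its zero-field value, Eq.~(\ref{R2}). We also derive a sharp bound on the transverse size of the pair, Eq.~(\ref{R3}), and the strong-field behavior of $\ImV$, Eqs.~(\ref{R4}) and (\ref{R5}). Finally, Eqs.~(\ref{R6}) and (\ref{R7}) show that the field can move the width in either direction.

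The paper is organized as follows. Section II recalls the background. In section III we reduce the field equations to a system whose solutions can be ordered. Section IV treats the imaginary potential and the width, and section V contains the conclusion and discussion.

\section{magnetic brane background}
With unit AdS radius, the bulk action and the ansatz of \cite{ED} are
\begin{equation}
S=\frac{1}{16\pi G_5}\int d^5x\sqrt{-g}\,(R+12-F_{\mu\nu}F^{\mu\nu}),
\end{equation}
\begin{equation}
ds^2=-Hdt^2+e^{2P}(dx^2+dy^2)+e^{2K}dz^2+\frac{dr^2}{H},\qquad F=B\,dx\wedge dy .
\end{equation}
The functions $H$, $e^{2P}$, $e^{2K}$ all behave as $r^2$ at the boundary. At the horizon, labelled by $h$, one has $H=0$ and $H'=4\pi T$. The gauge theory field is $\cB=\sqrt3B$, and $T$ is held fixed in all comparisons. In terms of
\begin{equation}
\Sigma=e^{2(P-P_h)+K-K_h},\qquad \beta=\tfrac13B^2e^{-4P},
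\end{equation}
the Einstein equations read
\begin{equation}
(\Sigma H')'=(8+4\beta)\Sigma,\qquad (\Sigma HK')'=(4+2\beta)\Sigma,\qquad (\Sigma HP')'=(4-4\beta)\Sigma,\label{eom}
\end{equation}
\begin{equation}
H'(2P'+K')+2HP'^2+4HP'K'=12-6\beta .\label{con}
\end{equation}
The magnetic branes have $0\le\beta_h<1$, and $\beta_h=1$ gives BTZ$\times\mathbb{R}^2$. The parameter $b$ of \cite{RRO,ZH} is given by $b^2=12\beta_h$. The values of $\cB$ quoted there correspond to a Maxwell term $F^2/4$ and are twice ours.

The string will depend on the two functions
\begin{equation}
a=He^{2P},\qquad A=He^{2K}.
\end{equation}

\section{Properties of the solutions}
The first two equations in (\ref{eom}) imply $\Sigma(H'-2HK')=4\pi T$. Hence $v=He^{-2K}$ rises from $0$ at the horizon to $1$ at the boundary. We take it as the radial coordinate and use a dot for
\begin{equation}
v\frac{d}{dv}=\frac{\Sigma H}{4\pi T}\frac{d}{dr}.\label{dot}
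\end{equation}
With $E=\Sigma^2H/(4\pi T)^2$, Eqs.~(\ref{eom}) and (\ref{con}) become
\begin{equation}
\ddot K=(4+2\beta)E,\qquad \ddot P=(4-4\beta)E,\qquad
2\dot P+\dot K+2\dot P^2+8\dot P\dot K+2\dot K^2=(12-6\beta)E .
\end{equation}
Define $Z$, $\eta$, $\gamma$ and $j$ by
\begin{equation}
4\dot P=(1-\eta)Z,\qquad 4\dot K=(1+2\eta)Z,\qquad \gamma=\frac{\beta}{2-\beta},\qquad j=1+\eta-\frac{\eta^2}{2}.
\end{equation}
The constraint then gives
\begin{equation}
16E=(1+\gamma)Z(1+jZ),\label{E}
\end{equation}
and the other equations, together with $\dot\beta=-4\beta\dot P$, give
\begin{equation}
\dot Z=Z(1+jZ),\qquad \frac{d(Z\eta)}{dZ}=\gamma,\qquad
\frac{d\gamma}{dZ}=-\frac{\gamma(1+\gamma)(1-\eta)}{1+jZ}.\label{sys}
\end{equation}
The horizon is at $Z=0$. We also need
\begin{equation}
m_\perp\equiv\frac{\dot a}{a}=1+\Big(1+\frac\eta2\Big)Z,\qquad m_\parallel\equiv\frac{\dot A}{A}=1+(1+2\eta)Z .
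\end{equation}
The solutions have the following four properties.

1). \emph{Existence.} By regularity at the horizon, $\eta$ is the mean of $\gamma$ over $[0,Z]$. The last two equations in (\ref{sys}) are therefore of Volterra type, and have a unique local solution that is smooth in $\gamma_h$. For $0<\gamma_h<1$, $\gamma$ is positive and decreasing. So $\eta$ decreases too, $\gamma\le\eta\le\gamma_h$, and $1\le j\le3/2$. The solution thus exists for all $Z$, and $\gamma,\eta=O(Z^{-2(1-\gamma_h)/3})$. With $J=v/Z$ and $\Delta=P-K$, the metric follows from (\ref{E}) and
\begin{equation}
\ln v=-\int_Z^\infty\frac{dZ}{Z(1+jZ)},\quad J=\int_v^1j\,dv,\quad
\ln\Sigma=\frac34\int_0^v\frac{dv}{J},\quad \Delta=\int_v^1q\,dv,\quad q\equiv\frac{3\eta}{4J}.\label{rec}
\end{equation}
This is consistent, since (\ref{E}) and (\ref{sys}) give $\dot E/E=1+(2+\eta)Z$, as the definition of $E$ requires. For $Z\to\infty$ one has $v\to1$, $\Delta\to0$ and $HK'^2=\dot K^2/E\to1$, which is $AdS_5$.

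2). \emph{Bounds.} One has
\begin{equation}
\eta^2\le\gamma\le\eta .\label{ge}
\end{equation}
Indeed, $\gamma-\eta^2$ starts positive. At a first zero, $Z\,d(\gamma-\eta^2)/dZ$ would equal $\eta^2(1-\eta)[2-(1+\eta^2)Z/(1+jZ)]>0$, which is impossible.

3). \emph{Ordering.} We use the comparison argument for cooperative systems \cite{KAM}. The right side of the last equation in (\ref{sys}) increases with $\eta$. At a first zero of $\partial\gamma/\partial\gamma_h|_Z$, its mean $\partial\eta/\partial\gamma_h|_Z$ would be positive, and hence so would its slope. There is thus no such zero. At fixed $Z$, the quantities $\gamma$, $\eta$, $j$ and, by (\ref{rec}), $v$ all increase with $\gamma_h$. Let $\delta$ denote $\partial/\partial\gamma_h$ at fixed $v$. Since $\eta$ decreases with $Z$,
\begin{equation}
\delta Z<0,\qquad \delta\eta>0,\qquad\delta j>0,\qquad \delta\dot P<0 .\label{o1}
\end{equation}
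For $\dot K$ we use $m_\parallel=1+4\dot K$ as the independent variable. From $\dot m_\parallel=8(2+\beta)E$,
\begin{equation}
\frac{d\dot m_\parallel}{dm_\parallel}=m_\parallel+\frac{3Z+1-m_\parallel}{2+\beta},\qquad \dot m_\parallel=0\ \text{ at }\ m_\parallel=1 .
\end{equation}
The numerator equals $8\dot P\ge0$. At fixed $m_\parallel$, raising $\gamma_h$ lowers $Z$ and raises $\beta$. It therefore lowers $\dot m_\parallel$, and also $\ln v=-\int_{m_\parallel}^\infty dm_\parallel/\dot m_\parallel$. Hence
\begin{equation}
\delta m_\parallel=4\delta\dot K\ge0,\qquad \delta\Delta\ge0 .\label{o2}
\end{equation}

4). \emph{Anisotropy and field strength.} Let $k=\lim_{v\to0}(m_\parallel-1)/v=(1+2\gamma_h)/J_h$, so that $\delta k\ge0$. Since $vq=\dot K-\dot P$ and $\ddot K-\ddot P=6\beta E\propto ve^{4K}$,
\begin{equation}
q(v)=\frac{3\gamma_hk}{4(1+2\gamma_h)}\int_0^1du\,e^{4[K(uv)-K_h]} .\label{q}
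\end{equation}
By (\ref{o2}), both $q$ and $\delta q$ are nonnegative and nondecreasing in $v$. Evaluating $\cB=3\sqrt\beta e^{2P}$ at the horizon with (\ref{E}) gives
\begin{equation}
\frac{\cB}{(\pi T)^2}=\frac{3\sqrt{2\gamma_h(1+\gamma_h)}}{1+2\gamma_h}\,k\,e^{2\Delta_h},\qquad
2\Delta_h=\frac32\int_0^\infty\frac{\eta\,dZ}{1+jZ}.\label{B}
\end{equation}
The first factor increases strictly and the other two do not decrease. Also, $\Delta_h$ diverges as $\gamma_h\to1$, because then $\eta\to1$ at each $Z$. So $\cB/T^2$ increases from $0$ to $\infty$ as $\gamma_h$ runs over $[0,1)$.

\section{imaginary potential}
\subsection{Arbitrary direction: the maximal separation}
As in \cite{RRO,ZH}, we use the Nambu-Goto action in the five-dimensional metric. By rotational symmetry a static string lies in the $(x,z,r)$ space, and
\begin{equation}
S=-\frac{\mathcal T}{2\pi\alpha'}\int\sqrt{dr^2+a\,dx^2+A\,dz^2},\qquad \frac1{\alpha'}=\sqrt\lambda .
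\end{equation}
A star marks the turning point. The conserved momenta can be written as $p_x=s\sqrt{a_*}$ and $p_z=c\sqrt{A_*}$, with $s=\sin\chi$, $c=\cos\chi$ and $0\le\chi\le\pi/2$. Let
\begin{equation}
G_\perp^2=\frac{a_*}{a},\qquad G_\parallel^2=\frac{A_*}{A}\le G_\perp^2,\qquad
\mathcal R^2=1-s^2G_\perp^2-c^2G_\parallel^2\ge1-G_\perp^2 .
\end{equation}
Then $dx/dr=p_x/(a\mathcal R)$ and $dz/dr=p_z/(A\mathcal R)$. The components $D_x=D\sin\theta$ and $D_z=D\cos\theta$ of the separation are
\begin{equation}
D_x=\frac{s}{2\pi T}\int_{v_*}^1\frac{dv}{\sqrt v}\,\frac{\Sigma e^{-\Delta}G_\perp}{\mathcal R},\qquad
D_z=\frac{c}{2\pi T}\int_{v_*}^1\frac{dv}{\sqrt v}\,\frac{\Sigma\,G_\parallel}{\mathcal R}.\label{D}
\end{equation}
As $\chi$ grows, $s/\mathcal R$ increases and $c/\mathcal R$ decreases. So $\chi$ and $\theta$ determine each other at fixed $v_*$, and we may write $D=D(v_*,\theta)$. For the two principal directions, the substitution $G=\sin\phi$ gives
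\begin{equation}
D=2\int_0^{\pi/2}\frac{d\phi}{w},\qquad w_\perp=(\sqrt a)',\quad w_\parallel=(\sqrt A)' .\label{Dw}
\end{equation}
At zero field, $\Sigma_0=(1-v)^{-3/4}$ and \cite{JLA,JN1}
\begin{equation}
TD_0(v)=\frac{2\sqrt{2\pi}}{\Gamma(1/4)^2}\,v^{1/2}(1-v)^{1/4}f(1-v),\qquad f(u)={}_2F_1\big(\tfrac12,\tfrac34;\tfrac54;u\big).\label{D0}
\end{equation}
This vanishes at both ends, and its maximum is $D^{(0)}_{max}\simeq0.277/T$.

Now we vary the field at fixed $v_*$ and $\chi$. By (\ref{o1}) and (\ref{o2}), none of $\Sigma$, $e^{-\Delta}$, $G_\parallel$ increases. The factor $G_\perp$ may increase, but it is controlled by
\begin{equation}
\rho(v)\equiv-\delta\ln\Sigma=\frac34\int_0^v\frac{\delta J}{J^2}\,dv>0 .
\end{equation}
For $u<v$ one has $\delta J(u)\ge\delta J(v)$ and $J(u)\le J(v)+\frac32(v-u)$. Therefore
\begin{equation}
\rho\ge\frac{3v\,\delta J}{4J(J+3v/2)},\qquad\text{that is,}\qquad \frac{\dot\rho}{\rho}\le1+\frac{3Z}{2}\le2m_\perp .
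\end{equation}
Integration gives $\rho_*\ge\rho\,G_\perp^4$. Moreover, $m_\perp=1+\dot\Sigma/\Sigma+\dot K$ implies $\delta m_\perp\ge-\dot\rho$. Thus
\begin{equation}
I\equiv\delta\ln G_\perp=-\frac12\int_{v_*}^v\delta m_\perp\frac{dv}{v}\le\frac{\rho-\rho_*}{2}\le\frac\rho2(1-G_\perp^4)<\rho\,(1-G_\perp^2).\label{I}
\end{equation}
Since $-\delta\ln\mathcal R\le G_\perp^2\max(I,0)/(1-G_\perp^2)$, the logarithmic variation of either integrand in (\ref{D}) is at most $-\rho+\max(I,0)/(1-G_\perp^2)<0$. Each nonzero component of the separation therefore decreases strictly with $\cB$.

To pass to fixed $\theta$, take $\cB_1<\cB_2$ and let $\chi_1,\chi_2$ give the same angle $0<\theta<\pi/2$. If $\chi_1\ge\chi_2$, then
\[
D_x(\chi_1;\cB_1)\ge D_x(\chi_2;\cB_1)>D_x(\chi_2;\cB_2).
\]
If $\chi_1\le\chi_2$, the same chain holds for $D_z$. For the principal directions $\chi=\theta$. In all cases $D(v_*,\theta)$ decreases strictly with the field. In particular $D<D_0(v_*)$, so the maximum over $v_*$ is attained, and
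\begin{equation}
\boxed{D_{max}(\theta;\cB_2)<D_{max}(\theta;\cB_1)\qquad\text{for all }\theta\text{ and }0\le\cB_1<\cB_2 .}\label{R1}
\end{equation}

Real U-shaped strings exist exactly for $D\le D_{max}(\theta)$. This is the threshold at which the imaginary part appears in the approach of \cite{JLA,CS}. Note that (\ref{R1}) does not rely on any prescription for fluctuations. When several strings have the same separation, we use the one with the largest $v_*$, which is the usual short branch.

\subsection{Arbitrary direction: onset of the imaginary part}
We next apply the fluctuation prescription \cite{JN,JN1}, with the tilted string treated along the lines of \cite{JN2}. Choose the worldsheet coordinate $\sigma=p_xx+p_zz$, measured from the tip, and define
\begin{equation}
W(r)=s^2\frac{a(r)}{a_*}+c^2\frac{A(r)}{A_*}.
\end{equation}
Near the tip, $r=r_*+W_*'\sigma^2/4$. The $O(\sigma^2)$ changes of $dx/d\sigma$ and $dz/d\sigma$ cancel in the action for this choice of $\sigma$. For a long-wavelength radial displacement $\zeta$, the squared Lagrangian to second order is
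\begin{equation}
\mathcal L^2=1+W_*'\zeta+\tfrac12W_*''\zeta^2+\tfrac12W_*'^2\sigma^2 .
\end{equation}
The prescription sets $\zeta=-W_*'/W_*''$ and integrates over the interval where $\mathcal L^2<0$. This gives
\begin{equation}
\ImV=-\frac{\sqrt\lambda}{2\sqrt2}\Big(\frac{W_*'}{2W_*''}-\frac1{W_*'}\Big)\label{im}
\end{equation}
if the bracket is positive, and zero otherwise. For $\theta=0,\pi/2$ it is the formula used in \cite{ZH}. At oblique angles another choice of $\sigma$ can change the prefactor, but not the zeros of the bracket.

With (\ref{dot}), (\ref{E}) and (\ref{sys}), Eq.~(\ref{im}) becomes
\begin{equation}
\ImV=-\frac{\pi\sqrt\lambda\,T}{8\sqrt2}\,\frac{(1+\gamma)Z(1+jZ)}{\Sigma}\,\frac{N}{mM},\qquad N=m^2-M .\label{im2}
\end{equation}
Everything is evaluated at the tip, with $m=s^2m_\perp+c^2m_\parallel$, $M=s^2M_\perp+c^2M_\parallel$ and
\begin{equation}
M_\perp=Z\big[(2+\gamma)(1+jZ)-(\tfrac12+\eta)m_\perp\big],\qquad
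M_\parallel=Z\big[2(1+2\gamma)(1+jZ)-(\tfrac12-2\eta)m_\parallel\big].
\end{equation}
One has $M\ge Zm$. For $M_\perp$ this follows from $1+jZ\ge m_\perp$ and $\eta-\gamma\le1/4$. For $M_\parallel$ it follows from $(\frac32-2\eta)m_\parallel\le2(1+Z)$. The imaginary part is thus present exactly when $N>0$. Explicitly,
\begin{align}
N&=s^2N_\perp+c^2N_\parallel-\tfrac94s^2c^2\eta^2Z^2,\nonumber\\
N_\perp&=1+(\tfrac12+2\eta-\gamma)Z+\big[\tfrac34(2+\eta)(1+\eta)-(2+\gamma)j\big]Z^2,\label{N}\\
N_\parallel&=1+(\tfrac12+2\eta-4\gamma)Z+\big[\tfrac32(1+2\eta)-2(1+2\gamma)j\big]Z^2.\nonumber
\end{align}
By $\gamma\ge\eta^2$, the first square bracket is at most $-\frac14(1-\eta)(2+\eta-2\eta^2+2\eta^3)$. Using also $j\ge1+\eta/2$, the second is at most $-\frac12+2\eta-4\eta^2$. Hence
\begin{equation}
N_\perp\le1+\tfrac32Z-\tfrac12(1-\eta)Z^2,\qquad N_\parallel\le1+\tfrac34Z-\tfrac14Z^2 .\label{Nb}
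\end{equation}
Inserting $N\le\frac32(1+Z)$, $M\ge Zm$, $m\ge1+Z$ and $\Sigma\ge1$ into (\ref{im2}), we find for all fields and angles
\begin{equation}
|\ImV|\le\frac{9\pi}{16\sqrt2}\sqrt\lambda\,T<\frac54\sqrt\lambda\,T .\label{sup}
\end{equation}

The function $N$ is positive near the horizon and negative near the boundary. At fixed $\theta$, let $v_{on}$ be the supremum of the $v_*$ with $N>0$, and let $D_{min}=D(v_{on},\theta)$. In the principal directions $N$ has the sign of $-w'$. Eq.~(\ref{Dw}) then gives $dD/dv_*<0$ for $v_*\ge v_{on}$, so that $D_{min}<D_{max}$. At zero field, $v_{on}=2/3$ and $D_{min}^{(0)}=D_0(2/3)$.

We now show that, for $\cB>0$, every string with $N\le0$ has $D<D^{(0)}_{min}$. For $v_*\ge2/3$ this follows from $D<D_0(v_*)\le D_0(2/3)$. However, the field can move the onset to $v_*<2/3$, where $D_0$ may be larger. This case takes four steps.

1). \emph{The string contracts by a definite factor.} Eq.~(\ref{I}) gives $\rho-\rho_*\ge2I$. Since $-\frac12\delta m_\perp\le\delta(\dot K-\dot P)=v\,\delta q$ and $\delta q$ is nondecreasing, we also have $I\le(v-v_*)\delta q(v)$ and $\delta\Delta\ge(1-v)\delta q(v)$. Next,
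\[
\frac{d\ln a}{dv}\ge\frac1v+\frac{2}{3(1-v)}>3>\frac1{1-v_*},
\]
so $G_\perp^{-2}-1\ge(v-v_*)/(1-v_*)$. For $I>0$ these facts give
\begin{equation}
\rho-\rho_*+\delta\Delta\ge I\Big(1+\frac{1-v_*}{v-v_*}\Big)\ge\frac{I}{1-G_\perp^2},
\end{equation}
and for $I\le0$ the inequality between the outer members is trivial. Thus neither
\[
\frac{\Sigma}{\Sigma_*}\frac{e^{-\Delta}G_\perp}{\sqrt{1-G_\perp^2}}\qquad\text{nor}\qquad
\frac{\Sigma}{\Sigma_*}\frac{G_\parallel}{\sqrt{1-G_\parallel^2}}
\]
increases with $\cB$. Both are bounded by their common zero-field value $\tau(v)$. Clearing denominators, squaring and adding with weights $s^2,c^2$, we get $\Sigma^2(s^2e^{-2\Delta}G_\perp^2+c^2G_\parallel^2)\le\Sigma_*^2\tau^2\mathcal R^2$. The triangle inequality in (\ref{D}) then yields
\begin{equation}
D\le\frac{\Sigma(v_*)}{\Sigma_0(v_*)}\,D_0(v_*).\label{s1}
\end{equation}
In the remaining steps, quantities without an argument refer to the tip.

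2). \emph{Size of the contraction.} For $u>v$, the monotonicity of $q$ gives $\eta(u)\ge\eta J(u)/J$. As $j$ is increasing and concave in $\eta$, it follows that $-dJ(u)/du\ge1+(j-1)J(u)/J$. Therefore
\begin{equation}
1-v\le\frac{J\ln j}{j-1}\le\frac J{\sqrt j},\qquad Z\le\frac{v}{\sqrt j\,(1-v)} .\label{Zb}
\end{equation}
For $u<v$ one has $J(u)\ge J+j(v-u)$. Hence
\[
\ln\Sigma\le\frac3{4j}\ln(1+jZ)\le\frac{3}{4j}\Big[-\ln(1-v)+\frac{(j-1)v}{2}\Big],
\]
or
\begin{equation}
\ln\frac{\Sigma_0}{\Sigma}\ge\frac34\Big(1-\frac1j\Big)\Big[-\ln(1-v)-\frac v2\Big].\label{s2}
\end{equation}

3). \emph{The condition $N\le0$ bounds $j$ from below.} Replacing $\gamma$ by $\eta$ can only lower $N$. After this replacement,
\[
N_\perp-N_\parallel=3\eta Z(1+jZ)-\tfrac34\eta(1-\eta)Z^2\ge\tfrac94\eta^2Z^2 .
\]
So (\ref{N}) gives, with $U=1/Z$,
\begin{equation}
U^2N\ge U^2+(\tfrac12-2\eta)U-(1+2\eta)(\tfrac12+2\eta-\eta^2).
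\end{equation}
The right side has one positive root. At $U=\frac12+\frac{11}4\eta$ it equals $\eta(\frac18-\frac{15}{16}\eta+2\eta^2)>0$. Thus $N\le0$ and (\ref{Zb}) imply $\sqrt j\,(1-v)/v<\frac12+\frac{11}4\eta$.

Put $h=j-1\in[0,\frac12]$. From $\sqrt j\ge1+4h/9$ we have $\sqrt j\,(5+23h)\ge5+25h+10h^2$. Also,
\[
5+25h+10h^2-(\tfrac12+\tfrac{11}4\eta)(10-8h)=\tfrac12\eta\,(3+35\eta-42\eta^2+5\eta^3)\ge0,
\]
because the cubic is concave on $[0,1]$ and positive at both ends. It follows that $(1-v)/v<(5+23h)/(10-8h)$. In terms of $\epsilon=2-3v>0$, this is
\begin{equation}
1-\frac1j>\frac{5\epsilon}{18}.\label{s3}
\end{equation}

4). \emph{Comparison with $D_0$.} The Taylor coefficients of $f$ in (\ref{D0}) are positive and satisfy
\[
(n+1)f_{n+1}-nf_n=\frac{3f_n}{8n+10}\le\frac{3f_n}{10}.
\]
Hence $(1-u)f'\le\frac3{10}f$, which gives $D_0(v)/D_0(2/3)\le(1+\epsilon)^{1/4}(1-\epsilon/2)^{1/5}$. Combining this with (\ref{s1}), (\ref{s2}) and (\ref{s3}),
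\begin{equation}
\ln\frac{D_{min}^{(0)}}{D}\ge\frac{5\epsilon}{24}\Big[\ln3-\frac13+\frac\epsilon6-\ln(1+\epsilon)\Big]-\frac14\ln(1+\epsilon)-\frac15\ln\Big(1-\frac\epsilon2\Big).
\end{equation}
We use the elementary bounds
\[
\ln3-\frac13>\frac{19}{25},\qquad \ln(1+\epsilon)\le\frac{\epsilon(6+\epsilon)}{6+4\epsilon},\qquad
-\ln\Big(1-\frac\epsilon2\Big)\ge\frac\epsilon2+\frac{\epsilon^2}8+\frac{\epsilon^3}{24}.
\]
The right side is then at least $\epsilon(6-14\epsilon+9\epsilon^2+4\epsilon^3)/[120(6+4\epsilon)]$. This is positive, since $14^2<4\cdot6\cdot9$.

As $N=0$ at the onset, we conclude that
\begin{equation}
\boxed{D_{min}(\theta;\cB)<D_{min}^{(0)}\qquad\text{for all }\theta\text{ and all }\cB>0 .}\label{R2}
\end{equation}
An earlier onset is the criterion for enhancement used in \cite{ZH}. It therefore holds for every field strength and every orientation.

\subsection{Transverse to the magnetic field ($\theta=\pi/2$)}
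Eq.~(\ref{dot}) gives $w_\perp^2=e^{2P}m_\perp^2/(4E)$. With (\ref{E}),
\begin{equation}
\frac{w_\perp^2}{\cB}=\frac{j\,m_\perp^2}{(1+\eta/2)^2Z(1+jZ)}\cdot\frac{(2+\eta)^2}{3j\sqrt{2\gamma(1+\gamma)}} .\label{wB}
\end{equation}
In the first factor, the numerator exceeds the denominator by $j+(1+\frac\eta2)(2j-1-\frac\eta2)Z\ge1+Z$. In the second, $\sqrt{2\gamma(1+\gamma)}\le(1+3\eta)/2$ and
\begin{equation}
2(2+\eta)^2-3j(1+3\eta)=(1-\eta)(5+\eta-\tfrac92\eta^2)\ge\tfrac32(1-\eta).\label{poly}
\end{equation}
Thus $w_\perp>\sqrt\cB$ everywhere. Since $D_x$ is largest at $\chi=\pi/2$, Eq.~(\ref{Dw}) shows that every U-shaped string obeys
\begin{equation}
\boxed{D\sin\theta<\pi/\sqrt\cB\qquad\text{at any temperature.}}\label{R3}
\end{equation}

Next we take $\cB/T^2\to\infty$. The BTZ geometry is not enough here, since $N_\perp$ has no zero in it. We write $X\asymp Y$ if $X/Y$ lies between two positive constants for all sufficiently large $\cB/T^2$.

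Let $\bar\eta=1-\eta$ and $\varphi=Z\bar\eta$. By (\ref{ge}), $\bar\eta\le1-\gamma\le2\bar\eta$. Eq.~(\ref{sys}) gives
\begin{equation}
\varphi_{ZZ}=Q\varphi,\qquad Q=\frac{\gamma(1+\gamma)}{Z(1+jZ)},\qquad (1-3\bar\eta)Q_0\le Q\le Q_0\equiv\frac{2}{Z(1+3Z/2)},
\end{equation}
where we used $\frac32\gamma\le j\le\frac32$. The solution for $Q_0$ with the same initial data is
\begin{equation}
\varphi_0=(1-\gamma_h)Z\,{}_2F_1\big(-\alpha,1+\alpha;2;-\tfrac32Z\big),\qquad \alpha=\frac{\sqrt{57}-3}{6}\simeq0.758 .
\end{equation}
Here $\alpha$ is the known infrared exponent of the zero-temperature brane (see \cite{RRO}), and the hypergeometric factor is $\asymp(1+Z)^\alpha$.

The function $Y=\partial_Z\ln(\varphi_0/\varphi)$ satisfies $Y_Z=Q_0-Q-Y\partial_Z\ln(\varphi_0\varphi)$, so it is nonnegative. By convexity, both logarithmic derivatives are at least $1/Z$. Hence $(Z^2Y)_Z\le Z^2(Q_0-Q)$, and two integrations give
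\begin{equation}
0\le\ln\frac{\varphi_0}{\varphi}\le6\int_0^Z\frac{\bar\eta\,dZ}{1+jZ}=6\ln\frac{\beta_h}{\beta}.\label{lin}
\end{equation}
Define $Z_1$ by $\gamma(Z_1)=1/2$, so that $\frac14\le\bar\eta(Z_1)\le\frac12$. The right side of (\ref{lin}) is at most $6\ln\frac32$ for $Z\le Z_1$. Therefore $Z_1\to\infty$ and
\begin{equation}
\bar\eta\asymp\min\{1,[(1+Z)/Z_1]^\alpha\}.\label{eb}
\end{equation}

For $Z\ge Z_1$ one has $\gamma/(1+jZ)\le-4\,d\gamma/dZ$. So
\[
\int_{Z_1}^\infty\eta\,\frac{dZ}{Z}=\eta(Z_1)+\int_{Z_1}^\infty\gamma\,\frac{dZ}{Z}
\]
stays bounded. We use this and the boundedness of the integral in (\ref{lin}) in Eqs.~(\ref{rec}), (\ref{B}) and in $d\ln(a/Z)/dZ=-\eta\bar\eta/[2(1+jZ)]$. The result is
\begin{equation}
Z_1\asymp\cB/T^2,\qquad G_\perp^2\asymp Z_*/Z,\qquad \Sigma\asymp(1+Z)^{1/2}\quad\text{for }Z\le Z_1 .
\end{equation}
Eqs.~(\ref{wB}) and (\ref{poly}) give $1-\sqrt\cB/w_\perp\asymp(1+Z)^{-1}+\bar\eta$. Insert this into (\ref{Dw}), with $Z\asymp Z_*/\sin^2\phi$. Because $2\alpha>1$, the integral of $\bar\eta$ is dominated by $\phi\lesssim(Z_*/Z_1)^{1/2}$. Thus
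\begin{equation}
1-\frac{\sqrt\cB\,D}{\pi}\asymp\frac1{Z_*}+\Big(\frac{Z_*}{Z_1}\Big)^{1/2}\qquad(1\le Z_*\le Z_1),\label{def}
\end{equation}
and the left side is $\asymp1$ outside this range. Every maximum point of $D$ therefore has $Z_*\asymp Z_1^{1/3}$.

To locate the onset, note that (\ref{N}) gives $N_\perp\ge1+\frac12Z-\frac{15}4\bar\eta Z^2$. Together with (\ref{Nb}), this puts every zero of $N_\perp$ at $Z\bar\eta\asymp1$, that is, at $Z\asymp Z_1^{\alpha/(1+\alpha)}\gg Z_1^{1/3}$. Finally, (\ref{im2}) gives $|\ImV|\asymp\sqrt\lambda\,TN_\perp Z^{-3/2}$ wherever $N_\perp>0$ on the short branch. This is at most of order $\sqrt\lambda\,TZ^{-1/2}$, and it has this order at $D_{max}$, where $N_\perp\asymp Z$. Collecting the results,
\begin{equation}
\boxed{
\begin{gathered}
1-\frac{\sqrt\cB\,D_{max}}{\pi}\asymp\Big(\frac{T^2}{\cB}\Big)^{1/3},\qquad
1-\frac{\sqrt\cB\,D_{min}}{\pi}\asymp\Big(\frac{T^2}{\cB}\Big)^{(\sqrt{57}-3)/16},\\
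\max_{D\le D_{max}}|\ImV|\asymp\sqrt\lambda\,T\Big(\frac{T^2}{\cB}\Big)^{1/6}.
\end{gathered}}\label{R4}
\end{equation}

Hence the constant $\pi$ in (\ref{R3}) cannot be improved. Also, an earlier onset does not imply a higher peak: in a strong field the transverse imaginary potential tends to zero throughout its window.

\subsection{Parallel to the magnetic field ($\theta=0$)}
Let $\gamma_h\to1$ at fixed $v$. By (\ref{sys}) and (\ref{rec}),
\[
\eta,\gamma\to1,\qquad Z\to\frac{2v}{3(1-v)},\qquad \Sigma\to(1-v)^{-1/2},\qquad \frac{w_\perp^2}{\cB}\to\frac1v .
\]
We can keep $\chi$ general. With $u=(1-v)/(1-v_*)$, the limits of $G_\perp^2$, $G_\parallel^2$ and $\mathcal R^2$ are $v_*u/v$, $v_*u^2/v$ and $(1-u)(1+c^2v_*u)/v$. The limit may be taken under the integrals. For $D_z$ the integrand decreases with the field. For $\sqrt\cB D_x=2s\int d\phi\,(\sqrt\cB/w_\perp)\cos\phi/\mathcal R$ it is at most one. Dropping the stars, we obtain
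\begin{equation}
\boxed{
\begin{gathered}
\sqrt\cB\,D_x\to s\sqrt v\int_0^1\frac{du}{\sqrt{\Pi(u)}},\qquad
2\pi TD_z\to c\sqrt{v(1-v)}\int_0^1\frac{u\,du}{\sqrt{\Pi(u)}},\\
\frac{\ImV}{\sqrt\lambda\,T}\to-\frac{\pi}{6\sqrt2}\,\frac{\max\{0,\,1-(1+2c^2)v-s^2c^2v^2\}}{\sqrt{1-v}\,(1+c^2v)(1+4c^2+c^2v)},
\end{gathered}}\label{R5}
\end{equation}
where $\Pi(u)=u(1-u)[1-(1-v)u](1+c^2vu)$.

The parallel pair has $c=1$. By (\ref{Nb}), $N_\parallel<0$ for $Z>4$ at any field, so its onset converges to $v=1/3$. The parallel imaginary potential thus saturates, with a window of order $1/T$ and a height of order $\sqrt\lambda\,T$.

Since $D_z$ approaches its limit from above, (\ref{R5}) is also a lower bound at finite field. The weight $\sqrt{u/(1-u)}$ has integral $\pi/2$ and mean $3/4$, and the rest of the integrand is convex. Jensen's inequality at $v=1/4$, together with (\ref{R3}), gives
\begin{equation}
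TD_{max}(0)>\sqrt{\frac3{133}}>0.15,\qquad \frac{D_{max}(\pi/2)}{D_{max}(0)}<\frac{21\,T}{\sqrt\cB}\qquad\text{for all }\cB>0 .\label{ratio}
\end{equation}
So the anisotropy seen in \cite{RRO,ZH} grows without bound.

\subsection{Thermal width}
Following the conservative estimate of \cite{JN1}, we integrate only over separations where the method applies,
\begin{equation}
\Gamma=\int_{D\le D_{max}(\theta)}d^3D\,|\psi|^2\,|\ImV|,\qquad |\psi|^2=\frac{e^{-2D/a_0}}{\pi a_0^3},
\end{equation}
where $a_0\propto1/m_Q$ is the Bohr radius.

First fix $\cB>0$. At $\theta=0$, we showed that $dD/dv_*<0$ for $v_*\ge v_{on}$. By (\ref{R2}), there is then an interval of $v_*$ just below $v_{on}$ on which the string is the short one, $N>0$, and $D<D_1$ for some $D_1<D_{min}^{(0)}$. By continuity in $\theta$, $|\ImV|$ is bounded below by a positive constant on an open set of separations with $D<D_1$. Hence $\Gamma(\cB)\ge C_1a_0^{-3}e^{-2D_1/a_0}$. At zero field the integrand vanishes for $D<D^{(0)}_{min}$, so $\Gamma(0)\le C_0a_0^{-3}e^{-2D^{(0)}_{min}/a_0}$. The constants do not depend on $a_0$, and therefore
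\begin{equation}
\boxed{\frac{\Gamma(\cB)}{\Gamma(0)}\ge\frac{C_1}{C_0}\,e^{2(D^{(0)}_{min}-D_1)/a_0}\to\infty\qquad(m_Q\to\infty).}\label{R6}
\end{equation}

Next fix $a_0$. By (\ref{R1}) and (\ref{R3}), the region of integration lies in a cylinder of radius $\pi/\sqrt\cB$ and length $2D^{(0)}_{max}$. With (\ref{sup}),
\begin{equation}
\boxed{\Gamma(\cB)<\frac54\sqrt\lambda\,T\,|\psi(0)|^2\,\frac{2\pi^3D^{(0)}_{max}}{\cB}<\frac{22\sqrt\lambda\,|\psi(0)|^2}{\cB}.}\label{R7}
\end{equation}

Thus the decrease of the width inferred in \cite{ZH} holds for a fixed state in a strong enough field. It fails for heavy enough quarks at any given field.

\section{conclusion and discussion}
We have analyzed the imaginary potential in the magnetic brane without solving the field equations numerically. For every orientation, $D_{max}$ decreases strictly with the field, and $D_{min}$ lies below its zero-field value. The transverse size of the pair is less than $\pi/\sqrt\cB$, while its maximal longitudinal size stays above $0.15/T$. At strong field the parallel imaginary potential saturates, and the peak of the transverse one vanishes as $\cB^{-1/6}$. The sign of the change in the width depends on the quark mass and the field.

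These results have a definite scope. The statements about $D_{max}$ concern only the classical string. Those about $D_{min}$, $\ImV$ and $\Gamma$ are exact consequences of the fluctuation prescription, which we have adopted and not derived. In particular, (\ref{R7}) leaves out separations beyond $D_{max}$ and any deformation of $\psi$ by the field. Like \cite{RRO,ZH}, we have stayed within Einstein-Maxwell theory and ignored possible instabilities involving other supergravity fields \cite{DGP}.

Some questions remain. We have not shown that $D_{min}$ is monotonic in $\cB$. The ordering $D_{max}(\pi/2)<D_{max}(0)$ follows from (\ref{ratio}) only for $\cB\ge441\,T^2$, and at weaker fields it still rests on the numerical work of \cite{RRO,ZH}. It would also be useful to continue (\ref{sys}) to complex $Z$ and follow the saddles of \cite{CS} beyond $D_{max}$.

\end{document}
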